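\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\g{\mathfrak{g}}
\def\V{\mathbf{V}}
\def\W{\mathbf{W}}
\def\bv{\mathbf{v}}
\def\ba{\mathbf{a}}
\def\bi{\mathbf{i}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\def\ke{{\tilde e}}
\def\kf{{\tilde f}}
\def\lchi{\underline{\chi}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\inc}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\bdim}{\mathbf{dim}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Geometric and Path Realizations of Crystal Graphs}
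\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every symmetrizable Kac-Moody algebra, every dominant weight and
every Littelmann path model, we give an explicit formula for the
crystal isomorphism from the geometric realization, on irreducible
components of Nakajima quiver varieties, to the realization on paths.
For Lakshmibai-Seshadri paths and their standard concatenations we
also construct the inverse map. The component attached to such a path
is the closure of a smooth family of iterated extensions of modules
which label the steps of a chain in the Bruhat order.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{Sav06}, Savage compared two ways of producing the crystal
$B(\lambda)$ of an integrable highest weight module. The first, due to
Kashiwara and Saito \cite{KS97,Sai02}, uses the irreducible components
of Nakajima's lagrangian quiver varieties. The second uses tableaux
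and their relatives. To a Young tableau of type $A$ or $D$, Savage
attached one quiver representation for each box, and he built the
corresponding component out of these. He obtained similar results for
Young pyramids in type $A_n^{(1)}$ and for Young walls of level one in
type $D_n^{(1)}$. The arguments depend on the type, and he observed
that higher levels in type $D_n^{(1)}$ would need another method. In
the introduction of \cite{Sav05} he raised the general problem of
finding an explicit isomorphism between the geometric realization and
Littelmann's path model \cite{L95}, for all symmetrizable Kac-Moody
algebras.

Several further cases have been treated since. The closest to our work
is the theorem of Dranowski, Elek, Kamnitzer and Morton-Ferguson
\cite{DEKM}. For multiples of a minuscule weight in finite simply
laced type, and for certain related Demazure crystals, they read a
reverse plane partition off the socle filtration of a generic module.
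In type $A_n^{(1)}$, Kang and Park \cite{KP,Park} recovered Kyoto
paths from generic points of components. In type $A_n$, Li \cite{Li}
has related one-skeleton paths to preprojective algebra modules.
Components have also been matched with Mirkovi\'c-Vilonen polytopes in
finite and affine type \cite{BK12,BKT}, and with Reineke's realization
by quiver representations \cite{KuS}. To our knowledge the problem of
\cite{Sav05} has remained open.

In this paper we solve it, with no restriction on the type, the weight
or the path model. A point of the quiver variety is a submodule $M$ of
an injective module $Q(\lambda)$ over the preprojective algebra. Each
element $w$ of the Weyl group determines an iterated socle
$\soc_w M\subset M$. We prove that the Lakshmibai-Seshadri (LS) path
of a component with generic point $M$ is the Legendre transform
\[
\pi(t)=\max_{w\in W}\bigl(t\,w\lambda-\bdim M/\soc_w M\bigr),
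\]
where the maximum is attained in the dominance order. The same formula
holds with $t\lambda$ replaced by any path whose directions are
dominant (Theorem~\ref{thm:monotone}). For an arbitrary dominant path,
one applies the formula on each segment, and at each corner $\nu$ one
replaces $M$ by its image under a generic homomorphism to $Q(\nu)$
(Theorem~\ref{thm:general}). Non-symmetric Cartan matrices are handled
by folding (Theorem~\ref{thm:fold}).

For paths with dominant directions we also construct the component
from the path, as \cite{Sav06} does from a tableau
(Theorem~\ref{thm:enum}). Each covering relation in the Bruhat order
carries a module, and these modules take over the role of Savage's
strings. An LS path determines a chain of covers, and the integers in
its integrality condition are the multiplicities with which the
modules occur. This describes all components in, for example, types
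$D_n^{(1)}$ and $E_n^{(1)}$ at every level and in all symmetric
indefinite types. For the remaining path models we have an explicit
formula only in the direction from components to paths. We do not
treat Young walls of higher level.

Two ideas in the proof come from earlier work. The first is
Kashiwara's \cite{K96}: after dilation, a crystal element becomes a
tensor product of extremal elements. The second is the use of tensor
product varieties \cite{N01,M03} to filter a generic module, as in
\cite{DEKM}. In finite type our formula is analogous to the
description of LS galleries by retractions of the affine building
\cite{GL}, although we do not use that theory.

Sections~\ref{sec:qv}--\ref{sec:paths} collect what we need about
quiver varieties, crystals and paths. Section~\ref{sec:bruhat} studies
the submodules $\soc_wM$ and the modules attached to covers.
Sections~\ref{sec:monotone} and~\ref{sec:enum} give the two directions
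of the isomorphism for paths with dominant directions. Arbitrary paths
are the subject of Section~\ref{sec:general}, and folding is carried
out in Section~\ref{sec:fold}. Section~\ref{sec:tab} returns to
tableaux.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lusztig's and Nakajima's quiver varieties}
\label{sec:qv}

Until Section~\ref{sec:fold}, $\g$ is a Kac-Moody algebra with
symmetric Cartan matrix. Its weight lattice $P$ contains linearly
independent simple roots $\alpha_i$ and fundamental weights
$\omega_i$, $i\in I$. We write $P^+$ for the dominant weights, and put
$\rho=\sum_i\omega_i$ and $P_\Q=P\otimes\Q$. For weights,
$\mu\ge\mu'$ means $\mu-\mu'\in\sum_i\Q_{\ge0}\alpha_i$. On the Weyl
group $W$, the symbol $\le$ is the Bruhat order and $\lessdot$ is its
covering relation.

Let $H$ be the set of oriented edges of the Dynkin graph, let
$h\mapsto\bar h$ be reversal, and fix $\varepsilon:H\to\{\pm1\}$ with
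$\varepsilon(\bar h)=-\varepsilon(h)$. A module over the preprojective
algebra $\Pi$ is an $I$-graded complex vector space $M$ with maps
$x_h:M_{\out(h)}\to M_{\inc(h)}$ satisfying
\[
\sum_{\inc(h)=i}\varepsilon(h)x_hx_{\bar h}=0\qquad(i\in I).
\]
Let $S_i$ be the one-dimensional module at the vertex $i$, and put
$\bdim M=\sum_i(\dim M_i)\alpha_i$. Lusztig's variety $\Lambda_\V$
consists of the nilpotent module structures on a finite-dimensional
graded space $\V$ \cite{Lu91}. It carries an action of
$G_\V=\prod_iGL(\V_i)$.

For $\lambda\in P^+$, let $\W$ be a graded space with
$\dim\W_i=\langle\alpha_i^\vee,\lambda\rangle$. A pair
$(x,\tau)\in\Lambda_\V\times\bigoplus_i\Hom(\V_i,\W_i)$ is
\emph{stable} if $\ker\tau$ contains no nonzero submodule. Nakajima's
variety $\cL(\bv,\lambda)$, where $\bv=\bdim\V$, is the quotient of
the set of stable pairs by the free action of $G_\V$ \cite{N94}. Put
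$\cL(\lambda)=\bigsqcup_\bv\cL(\bv,\lambda)$.

Let $Q(\lambda)$ be the injective hull of the semisimple module $\W$
in the category of locally nilpotent modules. Thus
$Q(\nu+\mu)=Q(\nu)\oplus Q(\mu)$. Apart from the $Q(\lambda)$ and
their quotients, all modules below are finite-dimensional and
nilpotent. Each of them embeds in some $Q(\lambda)$.

\begin{prop}[{\cite[\S4]{ST}, \cite[Proposition 5.1]{SavD}}]
\label{prop:grass}
\begin{enumerate}
\item Composition with a graded projection $Q(\lambda)\to\W$ is a
bijection $\Hom_\Pi(M,Q(\lambda))\to\bigoplus_i\Hom(M_i,\W_i)$, under
which injections correspond to stable pairs. Taking images identifies
$\cL(\bv,\lambda)$ with the variety of submodules of $Q(\lambda)$ of
dimension $\bv$.
\item For $w\in W$, the module $Q(\lambda)$ has exactly one submodule
of dimension $\lambda-w\lambda$.
\end{enumerate}
\end{prop}

We denote the submodule in (2) by $Q_w(\lambda)$. Uniqueness gives
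$Q_w(\nu+\mu)=Q_w(\nu)\oplus Q_w(\mu)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crystal action on quiver varieties}
\label{sec:crystal}

We use Kashiwara's convention for tensor products, so $\kf_i$ acts on
the first factor of $b'\otimes b''$ exactly when
$\varphi_i(b')>\varepsilon_i(b'')$. We regard $B(\lambda)$ as a subset
of $B(\infty)$ by sending a nonzero element
$\kf_{i_1}\cdots\kf_{i_l}u_\lambda$ to
$\kf_{i_1}\cdots\kf_{i_l}u_\infty$. Let $\ke_i^*$ be the conjugate of
$\ke_i$ by the Kashiwara involution, and let $\ke_i^{*\max}b$ be the
result of applying it to $b$ as often as possible.

Suppose a module $M'$ is constructed from a generic point $M$ of an
irreducible variety. We say that $M'$ is \emph{generic in} a component
$Z$ if, for each dense open invariant subset $U\subset Z$, we have
$M'\in U$ for all $M$ in a dense open set.

\begin{prop}[\cite{KS97,Sai02}]
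\label{prop:KS}
\begin{enumerate}
\item The irreducible components of the varieties $\Lambda_\V$ form a
crystal isomorphic to $B(\infty)$. Let $Z_b$ be the component
corresponding to $b$. For generic $M\in Z_b$ we have
$\varepsilon_i(b)=\dim\Hom_\Pi(M,S_i)$, and the quotient of $M$ by the
sum of its submodules isomorphic to $S_i$ is generic in
$Z_{\ke_i^{*\max}b}$.
\item The set $X_b$ of submodules of $Q(\lambda)$ isomorphic to a
point of $Z_b$ is nonempty exactly when $b\in B(\lambda)$. The map
$b\mapsto X_b$ is an isomorphism from $B(\lambda)$ to the crystal of
irreducible components of $\cL(\lambda)$. The components of
$\cL(\bv,\lambda)$ have weight $\lambda-\bv$.
\end{enumerate}
\end{prop}

We write $\bdim b$ for the dimension vector of the modules in $Z_b$.

\begin{prop}[{\cite[Propositions 3.15, 4.3, Theorem 4.6]{N01}}]
\label{prop:tensor}
Let $b\mapsto b'\otimes b''$ under the embedding
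$B(\nu+\mu)\to B(\nu)\otimes B(\mu)$. If
$M\subset Q(\nu)\oplus Q(\mu)$ is a generic point of $X_b$, then its
projection $M'\subset Q(\nu)$ is generic in $X_{b'}$.
\end{prop}

In the language of \cite{N01}, $X_b$ is a component of the tensor
product variety. It is the closure of an affine bundle over
$X_{b'}\times X_{b''}$, with bundle map $M\mapsto(M',M\cap Q(\mu))$.

By Proposition~\ref{prop:grass}(1), $M'$ is the image of a generic
homomorphism from a generic point of $Z_b$ to $Q(\nu)$. Hence $b'$
depends only on $\nu$ and on $b\in B(\infty)$, and we write
$b'=p_\nu(b)$. If $b\in B(\nu)$, the homomorphism is injective and
$p_\nu(b)=b$.

\begin{prop}[{\cite[\S3]{K96}}]
For each $N\ge1$ there are unique maps $D_N:B(\infty)\to B(\infty)$
and $D_N:B(\lambda)\to B(N\lambda)$ which preserve highest weight
elements, multiply weights and the functions $\varepsilon_i$ by $N$,
and satisfy $D_N\kf_i=\kf_i^ND_N$.
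\end{prop}

\begin{lem}
\label{lem:dilate}
We have $p_{N\nu}D_N=D_Np_\nu$ and
$\ke_i^{*\max}D_N=D_N\ke_i^{*\max}$.
\end{lem}
\begin{proof}
By the tensor product rule, $D_N\otimes D_N$ also intertwines $\kf_j$
with $\kf_j^N$ for all $j$. Writing $b$ as a product of lowering
operators applied to the highest weight element, we see that
$D_Nb\mapsto D_Nb'\otimes D_Nb''$. This is the first identity. For the
second, use instead the strict embedding
$B(\infty)\to B(\infty)\otimes B_i$,
$b\mapsto\ke_i^{*\max}b\otimes b_i(-\varepsilon_i^*(b))$, of
\cite[Theorem 2.2.1]{K93}, with $D_Nb_i(n)=b_i(Nn)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Crystal action on paths}
\label{sec:paths}

A \emph{path} is a piecewise linear map $\pi:[0,1]\cap\Q\to P_\Q$ with
$\pi(0)=0$ and $\pi(1)\in P$. All times are understood to be rational.
Given $i\in I$, put
\[
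\chi(t)=\langle\alpha_i^\vee,\pi(t)\rangle,\qquad
\lchi(t)=\min_{s\ge t}\chi(s).
\]
Littelmann's lowering operator kills $\pi$ if $\chi(1)-\lchi(0)<1$.
Otherwise it is given by
\begin{equation}
\label{eq:root}
(\kf_i\pi)(t)=\pi(t)-\min\{1,\lchi(t)-\lchi(0)\}\,\alpha_i.
\end{equation}

A path $\eta$ is \emph{dominant} if all the functions
$\langle\alpha_i^\vee,\eta(t)\rangle$ are nonnegative. We call it
\emph{monotone} if they are all weakly increasing. For dominant
$\eta$, let $\cB(\eta)$ be the set of paths obtained from $\eta$ by
the lowering operators. We keep the parametrization given by
\eqref{eq:root}. It is determined by the unparametrized path, because
$\dot\pi(t)\in W\dot\eta(t)$ and $W$ preserves the lattice $P$. When
$\eta(t)=t\lambda$, the set $\cB(\eta)$ consists of the LS paths of
shape $\lambda$. Concatenation is denoted by $*$.

\begin{prop}[{\cite[\S2, \S7]{L95}, \cite{K96}}]
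\label{prop:L}
Let $\eta$ be a dominant path ending at $\lambda$.
\begin{enumerate}
\item There is a unique crystal isomorphism $B(\lambda)\to\cB(\eta)$,
which we denote by $b\mapsto\pi_b^\eta$.
\item $\pi^{N\eta}_{D_Nb}=N\pi^\eta_b$.
\item Suppose $\eta=\eta'*\eta''$, where $\eta'$ and $\eta''$ are
dominant paths ending at $\nu$ and $\mu$. If
$b\mapsto b'\otimes b''\in B(\nu)\otimes B(\mu)$, then
$\pi_b^\eta=\pi_{b'}^{\eta'}*\pi_{b''}^{\eta''}$.
\end{enumerate}
\end{prop}

Our task is to describe the bijection
$X_b\leftrightarrow\pi^\eta_b$ without using crystal operators.

\begin{defin}
Let $\eta$ be monotone. A \emph{defining chain} for $\pi\in\cB(\eta)$
consists of times $0=t_0<\dots<t_m=1$ and elements
$w_1\ge\dots\ge w_m$ of $W$ such that, on each interval
$[t_{k-1},t_k]$, the path $\eta$ is linear and $\dot\pi=w_k\dot\eta$.
We put $w_{m+1}=e$.
\end{defin}

Any time can be inserted into a defining chain by repeating one of the
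$w_k$. For an LS path, the minimal coset representatives of its
directions form a defining chain. The next lemma is familiar from
standard monomial theory (see \cite{L96}), and we prove it in the form
we need.

\begin{lem}
\label{lem:chain}
If $\eta$ is monotone, every $\pi\in\cB(\eta)$ has a defining chain.
\end{lem}
\begin{proof}
For $\pi=\eta$, take all $w_k=e$. Suppose that $\pi$ has a defining
chain and $\kf_i\pi\ne0$. Refine the chain so that, in the interior of
each interval, $\lchi$ is linear and $\chi-\lchi(0)-1$ has constant
sign. Call an interval \emph{active} if $\chi=\lchi<\lchi(0)+1$ in its
interior. By \eqref{eq:root}, the derivative of $\kf_i\pi$ is
$s_i\dot\pi$ on active intervals and $\dot\pi$ on the others. Put
$w_k'=\max(w_k,s_iw_k)$ if the $k$th interval is active, and
$w_k'=w_k$ otherwise.

On an active interval $\chi$ is weakly increasing. If $s_iw_k<w_k$
there, then $\chi$ is also weakly decreasing, since $\dot\eta$ is
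dominant, and so $s_i\dot\pi=\dot\pi$. Thus $\kf_i\pi$ has derivative
$w_k'\dot\eta$ in every case.

The map $w\mapsto\max(w,s_iw)$ preserves the Bruhat order. So
$w'_k\ge w'_{k+1}$ is clear unless the $(k+1)$st interval is active
and the $k$th is not. In that case $\chi(t_k)=\lchi(t_k)<\lchi(0)+1$.
Hence $\chi$ is strictly decreasing on the $k$th interval, which would
otherwise be active. Therefore $s_iw_k<w_k$, and
$w'_k=\max(w_k,s_iw_k)\ge w'_{k+1}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Modules attached to the Bruhat order}
\label{sec:bruhat}

\subsection{Iterated socles}

For a module $L$ and $i\in I$, put
$\tilde L_i=\bigoplus_{\out(h)=i}L_{\inc(h)}$ and consider the complex
\[
L_i\xrightarrow{\ \sigma_L\ }\tilde L_i\xrightarrow{\ \kappa_L\ }L_i,
\qquad\sigma_L=(x_h),\quad\kappa_L=\sum\varepsilon(\bar h)x_{\bar h}.
\]
Here $\ker\sigma_L=\Hom_\Pi(S_i,L)$, the middle cohomology is
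$\Ext^1_\Pi(S_i,L)$, and the dual of the cokernel of $\kappa_L$ is
$\Hom_\Pi(L,S_i)$. The reflection functor $\Sigma_i$ of \cite{BK12}
replaces $L_i$ by $\ker\kappa_L$, the map $\sigma_L$ by the inclusion,
and the map $\kappa_L$ by $\sigma_L\kappa_L$. It is additive.

If $L$ is a submodule of $M$, let $F_iL\subset M$ be the submodule
obtained by enlarging $L_i$ to $\sigma_M^{-1}(\tilde L_i)$. Thus
$F_iL/L$ is the sum of all copies of $S_i$ in $M/L$.

\begin{lem}
\label{lem:F}
\begin{enumerate}
\item For $L\subset Q(\lambda)$ there is an isomorphism
$F_iL/F_i0\cong\Sigma_iL$, compatible with inclusions of submodules.
\item If $s_iw>w$ and $L=Q_w(\lambda)$, then $\kappa_L$ is surjective
and $F_iL=Q_{s_iw}(\lambda)$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $Q=Q(\lambda)$. The map $F_iL\to\Sigma_iL$ which is $\sigma_Q$
at $i$ and the identity at the other vertices is a homomorphism with
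kernel $F_i0$. It is onto because $\Ext^1_\Pi(S_i,Q)=0$. This proves
(1).

If $s_iw>w$, then $w\lambda+\alpha_i$ is not a weight of $B(\lambda)$.
So $\varepsilon_i$ vanishes on the component $\{L\}$, and $\kappa_L$
is onto. Now (1) gives
\[
\dim F_iL/L=\langle\alpha_i^\vee,\lambda\rangle+\dim\tilde L_i
-2\dim L_i=\langle\alpha_i^\vee,w\lambda\rangle.
\]
Hence $\bdim F_iL=\lambda-s_iw\lambda$, and
Proposition~\ref{prop:grass}(2) applies.
\end{proof}

For a module $M$ and a reduced word $w=s_{i_1}\cdots s_{i_l}$, put
\[
\soc_wM=F_{i_1}\cdots F_{i_l}0\subset M,\qquad
c_w(M)=\bdim M/\soc_wM.
\]
Let $c_w(b)$ be the generic value of $c_w$ on $Z_b$. These submodules
are well known, see \cite{BIRS,GLS}.

\begin{lem}
\label{lem:soc}
\begin{enumerate}
\item If $M\subset Q(\lambda)$, then $\soc_wM=M\cap Q_w(\lambda)$. In
particular, $\soc_wM$ does not depend on the reduced word.
\item If $v\le w$, then $\soc_vM\subset\soc_wM$ and
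$Q_v(\lambda)\subset Q_w(\lambda)$.
\item $\soc_wM$ is the set of vectors killed by a fixed ideal of
$\Pi$. Hence $\soc_w$ is an additive functor, and $\dim\soc_wM$ is
upper semicontinuous on $\Lambda_\V$.
\item $c_w(D_Nb)=Nc_w(b)$.
\end{enumerate}
\end{lem}
\begin{proof}
The operation $F_i$ commutes with intersecting with $M$, so (1)
follows from Lemma~\ref{lem:F}(2). Each $F_i$ enlarges submodules and
preserves inclusions, so (2) follows from the subword property. If
$J_i$ is the annihilator of $S_i$, then $F_iL=\{q\mid J_iq\subset L\}$.
This gives (3) with the ideal $J_{i_l}\cdots J_{i_1}$. Finally,
Proposition~\ref{prop:KS}(1) shows that
\begin{equation}
\label{eq:string}
c_w(b)=\bdim\bigl(\ke_{i_1}^{*\max}\cdots\ke_{i_l}^{*\max}b\bigr),
\end{equation}
so (4) follows from Lemma~\ref{lem:dilate}.
\end{proof}

\begin{lem}
\label{lem:sandwich}
Let $\nu,\mu\in P^+$ and $w\in W$.
\begin{enumerate}
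\item Let $M\subset Q(\nu)\oplus Q(\mu)$. Suppose that the projection
$M'$ of $M$ to $Q(\nu)$ contains $Q_w(\nu)$, and that
$M\cap Q(\mu)\subset Q_w(\mu)$. Then $\soc_wM$ is the preimage of
$Q_w(\nu)$ under $M\to M'$.
\item $\Hom_\Pi(Q_w(\nu),M/\soc_wM)=0$ for every module $M$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $L$ be this preimage. It contains $\soc_wM$. The submodule
$L+Q_w(\mu)$ projects onto $Q_w(\nu)$ with kernel $Q_w(\mu)$. It
therefore has the dimension of $Q_w(\nu+\mu)$, and so it equals
$Q_w(\nu+\mu)$. Hence $L\subset\soc_wM$.

(2) Embed $M$ in some $Q(\mu)$, so that $M/\soc_wM$ embeds in
$Q(\mu)/Q_w(\mu)$. Given a homomorphism
$\phi:Q_w(\nu)\to Q(\mu)/Q_w(\mu)$, the pairs $(q,q')$ with
$\phi(q)=q'+Q_w(\mu)$ form a submodule of $Q(\nu+\mu)$ with the
dimension of $Q_w(\nu+\mu)$. This submodule must be
$Q_w(\nu)\oplus Q_w(\mu)$, so $\phi=0$.
\end{proof}

\subsection{Covers}

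Let $v\lessdot w$, and write $w=s_\beta v$ with $\beta$ a positive
real root. Choose a reduced word $w=s_{i_1}\cdots s_{i_l}$. Deleting a
suitable letter $s_{i_p}$ gives a reduced word for $v$. Define
\[
R(v,w)=\Sigma_{i_1}\cdots\Sigma_{i_{p-1}}S_{i_p}.
\]
Modules of this form are known as labels of covers in the weak order
\cite{AIRT}, and their stability is studied in \cite{SY,BKT,DST}. We
need them for all Bruhat covers.

\begin{prop}
\label{prop:brick}
The module $R=R(v,w)$ has dimension $\beta$ and the following
properties.
\begin{enumerate}
\item $Q_w(\lambda)/Q_v(\lambda)\cong
R^{\oplus\langle\beta^\vee,v\lambda\rangle}$ for all $\lambda\in P^+$.
In particular, $R$ does not depend on the reduced word.
\item If $\soc_wM/\soc_vM$ has dimension $n\beta$, it is isomorphic to
$R^{\oplus n}$.
\item $\Hom_\Pi(R,M/\soc_wM)=0$ for every module $M$.
\end{enumerate}
\end{prop}
\begin{proof}
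Put $u=s_{i_1}\cdots s_{i_{p-1}}$ and $z=s_{i_{p+1}}\cdots s_{i_l}$.
Then $v=uz$ and $\beta=u\alpha_{i_p}$. The quotient
$Q_{s_{i_p}z}(\lambda)/Q_z(\lambda)$ is a direct sum of
$\langle\alpha_{i_p}^\vee,z\lambda\rangle
=\langle\beta^\vee,v\lambda\rangle$ copies of $S_{i_p}$. Whenever
$v'\le w'$, $s_iv'>v'$ and $s_iw'>w'$, Lemma~\ref{lem:F} gives
\[
Q_{s_iw'}(\lambda)/Q_{s_iv'}(\lambda)\cong
\Sigma_iQ_{w'}(\lambda)/\Sigma_iQ_{v'}(\lambda)\cong
\Sigma_i\bigl(Q_{w'}(\lambda)/Q_{v'}(\lambda)\bigr).
\]
The second isomorphism comes from the snake lemma, because $\kappa$ is
onto for $Q_{v'}(\lambda)$. Applying this for $i=i_{p-1},\dots,i_1$
proves the formula in (1). Independence of the word follows from the
case $\lambda=\rho$ and the Krull-Schmidt theorem.

The same formula for the cover $u\lessdot us_{i_p}$ gives
$R\cong Q_{us_{i_p}}(\rho)/Q_u(\rho)$, so $\bdim R=\beta$. Let
$L\subset R$ be a submodule. Its preimage in $Q(\rho)$ is a point of
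$\cL(\rho)$, so $u\rho-\bdim L$ is a weight of $B(\rho)$. Since the
set of weights is $W$-invariant, $u^{-1}\bdim L\ge0$. For any module
$K$, let $\theta(K)$ be the sum of the coefficients of the $\alpha_j$,
$j\ne i_p$, in $u^{-1}\bdim K$. Then $\theta(L)\ge0$, with equality
only when $\bdim L\in\Z\beta$, that is, when $L=0$ or $L=R$. Thus $R$
is $\theta$-stable. It is therefore a simple object of the abelian
category of $\theta$-semistable modules \cite{King}, and every
submodule $K$ of a direct sum of copies of $R$ with $\theta(K)=0$ is
again such a direct sum. For $M\subset Q(\lambda)$, the module
$\soc_wM/\soc_vM$ embeds in $Q_w(\lambda)/Q_v(\lambda)$. This proves
(2).

By (1), $R$ is a quotient of $Q_w(\rho)$. So (3) follows from
Lemma~\ref{lem:sandwich}(2).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coincidence of the crystal actions: Monotone paths}
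\label{sec:monotone}

In this section and the next, $\eta$ is a monotone path ending at
$\lambda$.

\begin{prop}
\label{prop:key}
Let $b\in B(\lambda)$, and let $(t_k,w_k)$ be any defining chain for
$\pi=\pi_b^\eta$. For all $u\in W$ and $1\le k\le m$,
\[
c_u(b)\ge u\eta(t_k)-\pi(t_k).
\]
Equality holds whenever $w_k\ge u\ge w_{k+1}$.
\end{prop}
\begin{proof}
Replacing $(b,\eta,\pi)$ by $(D_Nb,N\eta,N\pi)$ preserves the defining
chain and multiplies both sides by $N$, by
Proposition~\ref{prop:L}(2) and Lemma~\ref{lem:soc}(4). So we may
assume that each $\nu_k=\eta(t_k)$ is integral. Then
$\lambda_k=\nu_k-\nu_{k-1}$ lies in $P^+$, and
$Q(\lambda)=\bigoplus_kQ(\lambda_k)$.

Let $M$ be generic in $X_b$. Write $M^{\le k}\subset Q(\nu_k)$ for its
projection to the first $k$ summands, and
$M^{>k}\subset Q(\lambda-\nu_k)$ for the kernel of this projection. By
Propositions~\ref{prop:tensor} and~\ref{prop:L}(3),
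\begin{equation}
\label{eq:proj}
\bdim M^{\le k}=\nu_k-\pi(t_k).
\end{equation}
The projection maps $\soc_uM$ into $Q_u(\nu_k)$. Hence
$\bdim M^{\le k}\le\nu_k-u\nu_k+c_u(M)$, which is the asserted
inequality.

The submodule $M^{\le k}\cap Q(\lambda_k)$ is the kernel of
$M^{\le k}\to M^{\le k-1}$. It is also the projection of $M^{>k-1}$ to
$Q(\lambda_k)$. By \eqref{eq:proj} its dimension is
$\lambda_k-w_k\lambda_k$, so it equals $Q_{w_k}(\lambda_k)$. We claim
that
\begin{equation}
\label{eq:incl}
M^{\le k}\supset Q_{w_k}(\nu_k),\qquad
M^{>k-1}\subset Q_{w_k}(\lambda-\nu_{k-1}).
\end{equation}

We prove the first inclusion by increasing induction. The case $k=1$
has just been established. Since $w_{k-1}\ge w_k$, the inductive
hypothesis gives $M^{\le k-1}\supset Q_{w_k}(\nu_{k-1})$. Apply
Lemma~\ref{lem:sandwich}(1) to
$M^{\le k}\subset Q(\nu_{k-1})\oplus Q(\lambda_k)$. It shows that
$\soc_{w_k}M^{\le k}$ projects onto $Q_{w_k}(\nu_{k-1})$ with kernel
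$Q_{w_k}(\lambda_k)$. By dimension, it is all of $Q_{w_k}(\nu_k)$.

We prove the second inclusion by decreasing induction, starting from
$M^{>m}=0$. Since $w_k\ge w_{k+1}$, the inductive hypothesis gives
$M^{>k}\subset Q_{w_k}(\lambda-\nu_k)$. Apply
Lemma~\ref{lem:sandwich}(1) to
$M^{>k-1}\subset Q(\lambda_k)\oplus Q(\lambda-\nu_k)$. It shows that
$\soc_{w_k}M^{>k-1}=M^{>k-1}$. This completes the proof of
\eqref{eq:incl}.

Now let $w_k\ge u\ge w_{k+1}$. By \eqref{eq:incl} we have
$M^{\le k}\supset Q_u(\nu_k)$ and $M^{>k}\subset Q_u(\lambda-\nu_k)$.
A last application of Lemma~\ref{lem:sandwich}(1) gives
$M/\soc_uM\cong M^{\le k}/Q_u(\nu_k)$. By \eqref{eq:proj}, this module
has dimension $u\nu_k-\pi(t_k)$.
\end{proof}

\begin{theo}
\label{thm:monotone}
Let $X$ be an irreducible component of $\cL(\lambda)$ and let $M$ be a
generic point of $X$. For each $t$ the maximum
\[
\pi_X(t)=\max_{w\in W}\bigl(w\eta(t)-\bdim M/\soc_wM\bigr)
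\]
exists in the dominance order. The map $X\mapsto\pi_X$ is an
isomorphism from the crystal of irreducible components of
$\cL(\lambda)$ onto $\cB(\eta)$.
\end{theo}
\begin{proof}
Let $X=X_b$. By Lemma~\ref{lem:chain}, any $t>0$ occurs as a time
$t_k$ in some defining chain for $\pi_b^\eta$.
Proposition~\ref{prop:key} shows that the maximum is attained at
$w_k$ and equals $\pi_b^\eta(t)$. Taking $k=1$ and $u=w_1$ in that
proposition gives $c_{w_1}(b)=0$, which settles the case $t=0$.
\end{proof}

\begin{cor}
\label{cor:rank}
For all $b\in B(\infty)$ and $\nu\in P^+$,
\[
\nu-\bdim p_\nu(b)=\max_{w\in W}\bigl(w\nu-c_w(b)\bigr).
\]
\end{cor}
\begin{proof}
Choose $\mu\in P^+$ with $b\in B(\nu+\mu)$, and let $\eta$ be the
concatenation of the straight paths to $\nu$ and $\mu$. Both sides
equal the value of $\pi_b^\eta$ at the corner.
\end{proof}

\begin{rem}
Only elements $w$ of length at most $\dim M$ are needed in
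Theorem~\ref{thm:monotone}. Indeed, delete from a reduced word for $w$
the letters at which the iterated socle does not grow. Since
$F_i^2=F_i$, what remains is a reduced word for some $v\le w$. We have
$\soc_vM=\soc_wM$ and $v\eta(t)\ge w\eta(t)$.
\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Enumeration of components}
\label{sec:enum}

We now construct the inverse map. Let $\pi\in\cB(\eta)$. Choose a
defining chain $(t_k,w_k)$ and a chain of covers
\[
e=y_0\lessdot y_1\lessdot\dots\lessdot y_r=w_1
\]
passing through all the $w_k$. Write $y_j=s_{\beta_j}y_{j-1}$ with
$\beta_j>0$. Let $a_j=t_k$, where $k$ is the largest index with
$w_k\ge y_j$, and put
\[
R_j=R(y_{j-1},y_j),\qquad
n_j=\langle\beta_j^\vee,y_{j-1}\eta(a_j)\rangle.
\]
For an LS path, $n_j=a_j\langle\beta_j^\vee,y_{j-1}\lambda\rangle$.
These are the expressions which occur in the LS integrality condition.

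\begin{lem}
\label{lem:mult}
If $\pi=\pi_b^\eta$, then $c_{y_r}(b)=0$ and
$c_{y_{j-1}}(b)-c_{y_j}(b)=n_j\beta_j$. In particular,
$n_j\in\Z_{\ge0}$.
\end{lem}
\begin{proof}
We saw above that $c_{w_1}(b)=0$. If $a_j=t_k$, then
$w_k\ge y_j>y_{j-1}\ge w_{k+1}$. By Proposition~\ref{prop:key}, the
difference is $y_{j-1}\eta(a_j)-y_j\eta(a_j)=n_j\beta_j$. This is a
dimension vector, and a real root is primitive in the root lattice.
\end{proof}

Let $\V^j$ be the graded space underlying $R_j^{\oplus n_j}$. Put
$\V^{\le j}=\V^1\oplus\dots\oplus\V^j$ and $\V=\V^{\le r}$. Define
$A_\pi$ to be the set of $x\in\Lambda_\V$ such that, for every $j$,
\begin{enumerate}
\item[(a)] $\V^{\le j}$ is a submodule, and $x$ induces the given
module structure $R_j^{\oplus n_j}$ on $\V^{\le j}/\V^{\le j-1}=\V^j$;
\item[(b)] $\Hom_\Pi(R_j,\V/\V^{\le j})=0$.
\end{enumerate}
Thus $x$ is block triangular with prescribed diagonal blocks, like the
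points of the sets $A_T$ of \cite{Sav06}, and is subject to the open
condition (b).

\begin{lem}
\label{lem:irred}
If $A_\pi$ is nonempty, it is smooth and irreducible.
\end{lem}
\begin{proof}
Let $A^j$ be the variety of module structures on $\V/\V^{\le j}$ which
satisfy (a) and (b) for the indices greater than $j$. Then $A^r$ is a
point and $A^0=A_\pi$. The map $A^{j-1}\to A^j$ takes values in the
open set $U$ of modules $L$ with $\Hom_\Pi(R_j,L)=0$. Put
$K=R_j^{\oplus n_j}$. The fibre over $L\in U$ is the kernel of the
linear map
\begin{gather*}
\bigoplus_{h\in H}\Hom(L_{\out(h)},K_{\inc(h)})\longrightarrow
\bigoplus_{i\in I}\Hom(L_i,K_i),\\
(z_h)\longmapsto\Bigl(\sum_{\inc(h)=i}\varepsilon(h)
(x^K_hz_{\bar h}+z_hx^L_{\bar h})\Bigr)_i.
\end{gather*}
Under the trace pairing, its transpose sends $(\phi_i:K_i\to L_i)$ to
$\bigl(\varepsilon(h)(\phi_{\inc(h)}x_h^K-x_h^L\phi_{\out(h)})\bigr)_h$,
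as in \cite[Lemma 1]{CB}. The kernel of the transpose is thus
$\Hom_\Pi(K,L)=0$. So the linear map is surjective for all $L\in U$,
and $A^{j-1}$ is a vector bundle over $U$. The lemma follows by
descending induction on $j$.
\end{proof}

Finally, define the locally closed subset
\[
Y_\pi=\bigl\{M\in\cL(\lambda)\ \big|\ \soc_{y_r}M=M,\ \
\bdim\soc_{y_j}M/\soc_{y_{j-1}}M=n_j\beta_j\text{ for all }j\bigr\},
\]
and let $X_\pi$ be its closure.

\begin{theo}
\label{thm:enum}
Let $\eta$ be a monotone path ending at $\lambda$.
\begin{enumerate}
\item The variety $X_\pi$ depends only on $\pi$. The $X_\pi$,
$\pi\in\cB(\eta)$, are exactly the irreducible components of
$\cL(\lambda)$, and $\pi\mapsto X_\pi$ is the crystal isomorphism
inverse to that of Theorem~\ref{thm:monotone}.
\item $X_\pi$ is the quotient by $G_\V$ of the set of stable pairs in
$\overline{G_\V A_\pi}\times\bigoplus_i\Hom(\V_i,\W_i)$.
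\item $Y_\pi$ is a smooth dense open subset of $X_\pi$.
\end{enumerate}
\end{theo}
\begin{proof}
Let $\pi=\pi_b^\eta$, and let $\Lambda_\pi\subset\Lambda_\V$ be
defined by the same conditions as $Y_\pi$. By Lemma~\ref{lem:mult},
$\Lambda_\pi$ contains a dense subset of $Z_b$. By
Proposition~\ref{prop:brick}(2) and (3), for $M\in\Lambda_\pi$ the
filtration by the $\soc_{y_j}M$ satisfies (a) and (b) after a change
of basis. Therefore
\[
Z_b\subset\overline{\Lambda_\pi}\subset\overline{G_\V A_\pi}.
\]
The last set is irreducible by Lemma~\ref{lem:irred}, and $Z_b$ is an
irreducible component. So the three sets coincide. Adding $\tau$ and
passing to stable orbits gives $X_\pi=X_b$. This proves (1) and (2).
It also shows that $Y_\pi$, being locally closed and dense, is open in
$X_\pi$.

It remains to prove smoothness. Let $M\in A_\pi$. If
$\V^{\le j-1}\subset\soc_{y_{j-1}}M$, then the map
$\V^{\le j}\to M/\soc_{y_j}M$ factors through $R_j^{\oplus n_j}$, and
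so it vanishes by Proposition~\ref{prop:brick}(3). By induction,
$\V^{\le j}\subset\soc_{y_j}M$ for all $j$. Semicontinuity now shows
that $A_\pi\cap\Lambda_\pi$ is open in $A_\pi$, hence smooth.

On $\Lambda_\pi$ the spaces $\soc_{y_j}M$ are kernels of maps of
constant rank, so they vary algebraically. Send $M$ to this flag
together with the module structures on its successive quotients. This
is a $G_\V$-equivariant morphism from $\Lambda_\pi$ to a single orbit,
with fibre $A_\pi\cap\Lambda_\pi$. So $\Lambda_\pi$ is smooth. Then
$Y_\pi$ is smooth too, as it is the free quotient of an open subset of
$\Lambda_\pi\times\bigoplus_i\Hom(\V_i,\W_i)$.
\end{proof}

\begin{cor}
\label{cor:sum}
The component $X_{D_Nb}$ is described by the same chain $(y_j)$ as
$X_b$, with multiplicities $Nn_j$. If $M\in X_b$, then
$M^{\oplus N}\in X_{D_Nb}$.
\end{cor}
\begin{proof}
The first statement follows from Proposition~\ref{prop:L}(2). It
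implies that $M\mapsto M^{\oplus N}$ maps $Y_\pi$ into $Y_{N\pi}$. Now
take closures.
\end{proof}

\begin{rem}
Here are two examples. In type $A_2$, take $\lambda=2\rho$ and the LS
path with $w_1=s_1s_2$, $w_2=s_1$ and $t_1=\frac12$. Then $R_1=S_1$,
$R_2=\Sigma_1S_2=Q(\omega_2)$ and $(n_1,n_2)=(2,1)$. The generic
module is $S_1^{\oplus2}\oplus Q(\omega_2)$.

Next, let two vertices $0$ and $1$ be joined by $a\ge2$ edges, and let
$\lambda=\ell\omega_0$. We may take for $y_j$ the alternating word of
length $j$ ending in $s_0$. Then $\soc_{y_j}M$ is the $j$th term of
the socle series of $M$. Put $d_0=0$, $d_1=1$ and
$d_{j+1}=ad_j-d_{j-1}$, so that $n_j=a_j\ell d_j$. The components of
$\cL(\lambda)$ correspond to the finitely supported sequences of
nonnegative integers with $\ell\ge n_1/d_1\ge n_2/d_2\ge\cdots$. Each
is the closure of the set of submodules whose socle layers have
dimensions $n_1,n_2,\dots$.
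\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coincidence of the crystal actions: Arbitrary paths}
\label{sec:general}

Now let $\eta$ be any dominant path ending at $\lambda$. Choose
$0=t_0<\dots<t_m=1$ so that $\eta$ is linear on each $[t_{k-1},t_k]$,
and put $\nu_k=\eta(t_k)$. We assume that all the $\nu_k$ are
integral. This loses no generality, because
$\pi_b^\eta=\frac1N\pi_{D_Nb}^{N\eta}$, and
Theorem~\ref{thm:monotone} and Corollary~\ref{cor:sum} construct
$X_{D_Nb}$ explicitly from $X_b$.

By a \emph{tower} for $(b,\eta)$ we mean a module $M^m\in X_b$
together with homomorphisms and images
\[
g_k:M^k\to Q(\nu_{k-1}),\qquad M^{k-1}=g_k(M^k)\qquad(k=m,\dots,1).
\]
The tower is \emph{generic} if $M^m,g_m,\dots,g_1$ are chosen
generically in turn. Put $b^m=b$ and $b^{k-1}=p_{\nu_{k-1}}(b^k)$. By
Proposition~\ref{prop:tensor}, in a generic tower $M^k$ is generic in
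$Z_{b^k}$.

\begin{lem}
\label{lem:max}
In any tower for $(b,\eta)$, we have $\bdim M^k\le\bdim b^k$.
\end{lem}
\begin{proof}
Choose $w$ with $c_w(b)=0$. Then every point of $X_b$ is contained in
$Q_w(\lambda)$, and so $M^k\subset Q_w(\nu_k)$ for all $k$. By
injectivity, each $g_k$ extends to $Q(\nu_k)$, and the extension maps
$Q_w(\nu_k)$ into $Q_w(\nu_{k-1})$. Thus all towers come from points
of the irreducible variety
\[
X_b\times\prod_k\Hom_\Pi(Q_w(\nu_k),Q_w(\nu_{k-1})).
\]
Each coefficient of $\bdim M^k$ is a rank, so it takes its largest
value on a dense open subset.
\end{proof}

\begin{prop}
\label{prop:corners}
For all $k$, we have $\pi_b^\eta(t_k)=\nu_k-\bdim b^k$.
\end{prop}
\begin{proof}
First suppose that every step $\nu_k-\nu_{k-1}$ lies in $P^+$ or in
$-P^+$. Let $\eta'$ be the restriction of $\eta$ to $[0,t_{m-1}]$. The
claim is clear for $k=m$. By induction on $m$, it is enough to show
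that $\pi_b^\eta$ restricts to $\pi_{b^{m-1}}^{\eta'}$. If the last
step is dominant, this is Proposition~\ref{prop:L}(3).

Suppose that the last step is antidominant, and write
$b=\kf_{i_1}\cdots\kf_{i_l}u_\lambda$. If a path $\pi$ ends with an
antidominant segment and $\kf_i\pi\ne0$, then
$\chi\ge\chi(1)\ge\lchi(0)+1$ on that segment. By \eqref{eq:root},
$\kf_i$ only translates the segment, and it acts on the rest of the
path as $\kf_i$. So $\pi_b^\eta$ restricts to
$\kf_{i_1}\cdots\kf_{i_l}\eta'\ne0$. Hence $b\in B(\nu_{m-1})$, so that
$b^{m-1}=b$, and the restriction is as required.

In general we approximate $\eta$ by zigzags, in the spirit of the
deformation arguments of \cite{L95}. Divide each $[t_{k-1},t_k]$ into
$2N$ equal parts, and let $\eta_N$ be the path whose increments on
these parts are alternately $\nu_k/N$ and $-\nu_{k-1}/N$. Then
$\eta_N(t_k)=\nu_k$, and $\eta_N\to\eta$ uniformly. The vertices of
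$N\eta_N$ at times in $[t_{k-1},t_k)$ are
\[
(N-q)\nu_{k-1}+q\nu_k\quad\text{and}\quad
(N-q)\nu_{k-1}+(q+1)\nu_k\qquad(0\le q<N).
\]
So $N\eta_N$ is a dominant path of the kind just treated. Let
$\bv_k$ be the dimension of the module at time $t_k$ in a generic
tower for $(D_Nb,N\eta_N)$. We claim that $\bv_k=N\bdim b^k$.

Composing the maps of that tower in groups of $2N$ gives a tower for
$(D_Nb,N\eta)$. By Lemmas~\ref{lem:max} and~\ref{lem:dilate},
$\bv_k\le N\bdim b^k$.

Conversely, take a generic tower for $(b,\eta)$ and extend each $g_k$
to $Q(\nu_k)$. The map $g_k$ factors as its graph followed by a
projection,
\[
Q(\nu_k)\to Q(\nu_{k-1})\oplus Q(\nu_k)\to Q(\nu_{k-1}).
\]
Applying this to one summand of $Q(\nu_k)^{\oplus N}$ at a time, we
factor $g_k^{\oplus N}$ through the injective modules at the vertices
listed above, in reverse order. By Corollary~\ref{cor:sum},
$(M^m)^{\oplus N}\in X_{D_Nb}$. We obtain a tower for
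$(D_Nb,N\eta_N)$ whose module at time $t_k$ is $(M^k)^{\oplus N}$.
Lemma~\ref{lem:max} gives $N\bdim b^k\le\bv_k$, and the claim follows.

By the first case and Proposition~\ref{prop:L}(2), we now have
$\pi_b^{\eta_N}(t_k)=\nu_k-\bdim b^k$ for every $N$. A word in the
$\kf_i$ which produces $b$ kills neither $\eta$ nor any $\eta_N$, by
Proposition~\ref{prop:L}(1). The right side of \eqref{eq:root} is
continuous in $\pi$ for uniform convergence. Hence
$\pi_b^{\eta_N}\to\pi_b^\eta$, which finishes the proof.
\end{proof}

\begin{theo}
\label{thm:general}
Let $X$ be an irreducible component of $\cL(\lambda)$. Let $M^m$ be a
generic point of $X$ and, for $k=m,\dots,1$, let $M^{k-1}$ be the
image of a generic homomorphism $M^k\to Q(\nu_{k-1})$. Then the
formula
\[
\pi_X(t)=\max_{w\in W}\bigl(w\eta(t)-\bdim M^k/\soc_wM^k\bigr),
\qquad t_{k-1}\le t\le t_k,
\]
defines a path. The map $X\mapsto\pi_X$ is an isomorphism from the
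crystal of irreducible components of $\cL(\lambda)$ onto $\cB(\eta)$.
\end{theo}
\begin{proof}
Let $X=X_b$. We show that the maximum equals $\pi_b^\eta(t)$. For
$t=t_{k-1}$ and $t=t_k$ this follows from
Proposition~\ref{prop:corners} and Corollary~\ref{cor:rank}, since
$p_{\nu_{k-1}}(b^k)=b^{k-1}$ and $p_{\nu_k}(b^k)=b^k$.

For $t_{k-1}<t<t_k$, choose $N$ such that $\nu=N\eta(t)$ is integral.
Apply Proposition~\ref{prop:corners} to $(D_Nb,N\eta)$, with $t$ added
to the subdivision. By Lemma~\ref{lem:dilate}, the crystal element at
time $t_k$ is $D_Nb^k$. Using Corollary~\ref{cor:rank} and
Lemma~\ref{lem:soc}(4), we get
\[
N\pi_b^\eta(t)=\nu-\bdim p_\nu(D_Nb^k)
=N\max_{w\in W}\bigl(w\eta(t)-c_w(b^k)\bigr).\qedhere
\]
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The symmetrizable case}
\label{sec:fold}

Let $\ba$ be an automorphism of the Dynkin graph such that no edge
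joins two vertices of one orbit. Choose $\varepsilon$ to be
$\ba$-invariant. Take $P$ to be free on the $\omega_i$ and $\alpha_i$,
so that $\ba$ acts on $P$. For an orbit $\bi\subset I$, put
$\alpha_\bi=\sum_{i\in\bi}\alpha_i$, and let $\alpha_\bi^\vee$ be the
common restriction of the $\alpha_i^\vee$, $i\in\bi$, to the fixed
lattice $P^\ba$. These are the simple roots and coroots of a
symmetrizable Kac-Moody algebra $\g'$. Every symmetrizable Cartan
matrix arises in this way \cite[Proposition 14.1.2]{Lu93}.

For dominant $\lambda\in P^\ba$, the automorphism $\ba$ permutes the
components of $\cL(\lambda)$. By the main result of \cite{Sav05}, the
invariant components, with the operators
$\kf_\bi=\prod_{i\in\bi}\kf_i$ and $\ke_\bi=\prod_{i\in\bi}\ke_i$,
form the crystal of the irreducible $\g'$-module of highest weight
$\lambda$.

\begin{theo}
\label{thm:fold}
Let $\eta$ be a dominant path in $P^\ba\otimes\Q$ ending at $\lambda$.
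The map $X\mapsto\pi_X$ of Section~\ref{sec:general} restricts to an
isomorphism from the $\g'$-crystal of $\ba$-invariant components of
$\cL(\lambda)$ onto the $\g'$-path crystal generated by $\eta$. If
$\eta$ is monotone, this map and its inverse are given by
Theorems~\ref{thm:monotone} and~\ref{thm:enum}.
\end{theo}
\begin{proof}
For a path $\pi$ in $P^\ba\otimes\Q$, the function
$\chi=\langle\alpha_i^\vee,\pi\rangle$ is the same for all $i\in\bi$.
Applying $\kf_j$ for another $j\in\bi$ does not change it, because
$\langle\alpha_i^\vee,\alpha_j\rangle=0$. Thus $\prod_{i\in\bi}\kf_i$
kills $\pi$ if $\chi(1)-\lchi(0)<1$, and otherwise acts by
\eqref{eq:root} with $\alpha_\bi$ in place of $\alpha_i$. It is
therefore Littelmann's operator for $\g'$. So the injective map
$X\mapsto\pi_X$ intertwines the lowering operators of $\g'$. It
preserves weights and highest weight elements, and both crystals are
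generated by their highest weight elements.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A connection to the tableau realization}
\label{sec:tab}

In types $A$ and $D$, the Far-Eastern reading turns a tableau into a
word whose letters lie in the crystal of the vector representation or
of a spin representation. These crystals are minuscule. Replacing each
letter by the straight path to its weight therefore identifies the
tableaux of shape $\lambda$ with $\cB(\eta)$, where $\eta$ is the path
of the highest weight tableau. This path is dominant but usually not
monotone.

Let $(M^k,g_k)$ be a generic tower over a component. By
Proposition~\ref{prop:corners}, the $k$th letter of the corresponding
tableau is the one of weight
\[
\nu_k-\nu_{k-1}-\bdim\ker g_k.
\]
Since $B(\lambda)$ has no nontrivial automorphisms, this rule is
inverse to the map $T\mapsto X_T$ of \cite{Sav06}. In type $A$, for
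instance, an entry $j$ in row $p$ corresponds to a kernel of dimension
$\alpha_p+\dots+\alpha_{j-1}$. This is the dimension of the string
that Savage attaches to that entry.

\begin{thebibliography}{99}

\bibitem{AIRT} C.~Amiot, O.~Iyama, I.~Reiten, and G.~Todorov.
Preprojective algebras and $c$-sortable words.
\emph{Proc. Lond. Math. Soc.} 104, 2012.

\bibitem{BK12} P.~Baumann and J.~Kamnitzer.
Preprojective algebras and MV polytopes.
\emph{Represent. Theory} 16, 2012.

\bibitem{BKT} P.~Baumann, J.~Kamnitzer, and P.~Tingley.
Affine Mirkovi\'c-Vilonen polytopes.
\emph{Publ. Math. IH\'ES} 120, 2014.

\bibitem{BIRS} A.~B. Buan, O.~Iyama, I.~Reiten, and J.~Scott.
Cluster structures for 2-Calabi-Yau categories and unipotent groups.
\emph{Compos. Math.} 145, 2009.

\bibitem{CB} W.~Crawley-Boevey.
On the exceptional fibres of Kleinian singularities.
\emph{Amer. J. Math.} 122, 2000.

\bibitem{DST} W.~Dana, D.~E. Speyer, and H.~Thomas.
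Shard modules. arXiv:2303.16332.

\bibitem{DEKM} A.~Dranowski, B.~Elek, J.~Kamnitzer, and
C.~Morton-Ferguson.
Heaps, crystals, and preprojective algebra modules. arXiv:2202.02490.

\bibitem{GL} S.~Gaussent and P.~Littelmann.
LS galleries, the path model, and MV cycles.
\emph{Duke Math. J.} 127, 2005.

\bibitem{GLS} C.~Geiss, B.~Leclerc, and J.~Schr\"oer.
Kac-Moody groups and cluster algebras. \emph{Adv. Math.} 228, 2011.

\bibitem{KP} S.-J. Kang and E.~Park.
Quiver varieties and path realizations arising from adjoint crystals
of type $A_n^{(1)}$. arXiv:1009.2355.

\bibitem{K93} M.~Kashiwara.
The crystal base and Littelmann's refined Demazure character formula.
\emph{Duke Math. J.} 71, 1993.

\bibitem{K96} M.~Kashiwara.
Similarity of crystal bases. \emph{Contemp. Math.} 194, 1996.

\bibitem{KS97} M.~Kashiwara and Y.~Saito.
Geometric construction of crystal bases.
\emph{Duke Math. J.} 89, 1997.

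\bibitem{King} A.~D. King.
Moduli of representations of finite dimensional algebras.
\emph{Quart. J. Math. Oxford} 45, 1994.

\bibitem{KuS} D.~Kus and B.~Schumann.
Nakajima quiver varieties, affine crystals and combinatorics of
Auslander-Reiten quivers. arXiv:1910.07411.

\bibitem{Li} Z.~Li.
A path model for MV polytopes in type $A_n$. arXiv:2603.28634.

\bibitem{L95} P.~Littelmann.
Paths and root operators in representation theory.
\emph{Ann. of Math.} 142, 1995.

\bibitem{L96} P.~Littelmann.
A plactic algebra for semisimple Lie algebras.
\emph{Adv. Math.} 124, 1996.

\bibitem{Lu91} G.~Lusztig.
Quivers, perverse sheaves, and quantized enveloping algebras.
\emph{J. Amer. Math. Soc.} 4, 1991.

\bibitem{Lu93} G.~Lusztig.
\emph{Introduction to quantum groups}. Birkh\"auser, 1993.

\bibitem{M03} A.~Malkin.
Tensor product varieties and crystals: the $ADE$ case.
\emph{Duke Math. J.} 116, 2003.

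\bibitem{N94} H.~Nakajima.
Instantons on ALE spaces, quiver varieties, and Kac-Moody algebras.
\emph{Duke Math. J.} 76, 1994.

\bibitem{N01} H.~Nakajima.
Quiver varieties and tensor products. \emph{Invent. Math.} 146, 2001.

\bibitem{Park} E.~Park.
Quiver varieties and adjoint crystals of level $\ell$ for type
$A_n^{(1)}$. arXiv:1011.5759.

\bibitem{Sai02} Y.~Saito.
Crystal bases and quiver varieties. \emph{Math. Ann.} 324, 2002.

\bibitem{Sav05} A.~Savage.
A geometric construction of crystal graphs using quiver varieties:
extension to the non-simply laced case.
\emph{Contemp. Math.} 392, 2005. arXiv:math/0406073.

\bibitem{Sav06} A.~Savage.
Geometric and combinatorial realizations of crystal graphs.
\emph{Algebr. Represent. Theory} 9, 2006. arXiv:math/0310314.

\bibitem{SavD} A.~Savage.
Quiver varieties and Demazure modules. \emph{Math. Ann.} 335, 2006.

\bibitem{ST} A.~Savage and P.~Tingley.
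Quiver grassmannians, quiver varieties and the preprojective algebra.
\emph{Pacific J. Math.} 251, 2011. Corrected version: arXiv:0909.3746.

\bibitem{SY} Y.~Sekiya and K.~Yamaura.
Tilting theoretical approach to moduli spaces over preprojective
algebras. arXiv:1008.4451.

\end{thebibliography}

\end{document}
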